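\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\renewcommand{\O}{\mathcal O}
\renewcommand{\d}{\mathrm d}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\Q}{\mathcal Q}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\In}{\mathfrak L}
\newcommand{\La}{\Lambda}
\newcommand{\Lao}{{\Lambda_0}}
\newcommand{\la}{\lambda}
\newcommand{\vp}{\varphi}
\newcommand{\pa}{\partial}
\newcommand{\e}{\mathrm e}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\dist}{dist}

\title{A short derivation of the recursion formula\\ for operator product expansion coefficients}
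\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Holland and Hollands showed that in massive Euclidean $\vp^4$ theory in four dimensions, the derivative of an operator product expansion coefficient with respect to the coupling is a convergent integral of such coefficients. We give a short, self-contained proof. It holds to all orders, for any number of arbitrary composite fields, with the original definitions and renormalization conditions. At finite cutoff the formula reduces to the Leibniz rule and linear algebra. The cutoff is then removed with a single power counting theorem for the linearized flow equation. No earlier bound is assumed, not even the renormalizability of the model.
\end{abstract}

\section{Introduction}

The \emph{operator product expansion} (OPE) \cite{Wilson,Zimmermann} replaces a product of local fields at nearby points by a series of single fields,
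\begin{equation}
\O_{A_1}(x_1)\cdots\O_{A_N}(x_N)\sim\sum_B \C^B_{A_1\ldots A_N}(x_1,\ldots,x_N)\,\O_B(x_N).
\end{equation}
Holland and Hollands \cite{HH} discovered that in massive Euclidean $\vp^4$ theory the coefficients obey a closed system of differential equations in the coupling constant $g$. Expanded in powers of $g$, this system produces every coefficient from those of the free field. It underlies a proof of the associativity of the OPE \cite{HHassoc}, and it has been proposed as a way of defining quantum field theories \cite{Hollands}.

Our purpose is to prove their result by a much shorter argument. Let $[A]$ be the dimension of $\O_A$ and let $\O_\In=\vp^4$. Write $\vec A=(A_1,\ldots,A_N)$, and let $\vec A(i\to C)$ be this list with $A_i$ replaced by $C$.

\begin{thm}[OPE deformation \cite{HH}]\label{thm:main}
Consider massive Euclidean $\vp^4$ theory on $\R^4$ with BPHZ renormalization conditions and ultraviolet cutoff $\Lao$. For any labels $A_1,\ldots,A_N,B$ put
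\begin{equation}\label{J}
J(y)=\C^B_{\In\vec A}(y,\vec x)
-\sum_{i=1}^N\sum_{[C]\le[A_i]}\C^C_{\In A_i}(y,x_i)\,\C^B_{\vec A(i\to C)}(\vec x)
-\sum_{[C]<[B]}\C^C_{\vec A}(\vec x)\,\C^B_{\In C}(y,x_N).
\end{equation}
The following holds at every order in $g$.
\begin{enumerate}
\item[(i)] For every finite $\Lao$,
\begin{equation}\label{main}
\hbar\,\pa_g\,\C^B_{\vec A}(\vec x)=-\frac1{4!}\int\d^4y\,J(y).
\end{equation}
\item[(ii)] At pairwise distinct points the OPE coefficients converge as $\Lao\to\infty$. With $\rho=\min_i|y-x_i|$, we have for all $0<\eta\le1$ and $q>0$
\begin{equation}\label{Jbound}
|J(y)|\le c\,\rho^{-3-\eta}(1+\rho)^{-q},
\end{equation}
uniformly in $y$ and $\Lao$ and locally uniformly in the distinct points $x_i$. Hence \eqref{main} also holds for $\Lao=\infty$, with an absolutely convergent integral.
\end{enumerate}
\end{thm}

The proof in \cite{HH} works with separate families of functionals, subtracted on the total diagonal and on partial diagonals. It establishes an inductive bound for each family, using an oscillatory integral estimate to gain fractional powers. It also imports the bounds for zero and one insertion, and the formulas for full and partial OPE remainders, from earlier work. Fr\"ob and Holland \cite{FH} extended the formula to massless theories, including Yang--Mills theory. They start from known tree-weighted bounds and add bounds for partly connected and oversubtracted functionals. Fr\"ob \cite{Froeb} obtained a version in curved space, for a suitably chosen scheme, from the construction of renormalized products in the algebraic approach. We do not treat these extensions. For the original theorem, three observations remove most of the work.

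\begin{description}
\item[Bare fields:] At finite cutoff a product of renormalized fields is an ordinary polynomial in $\vp$, and the Green's functions depend linearly on it. The first sum in \eqref{J} is the $g$-derivative of the counterterms in this polynomial. The second comes from the $g$-dependence of the basis in which we expand.
\item[Products:] We use bounds that are stable under multiplication of fields at separated points. The remainder of a two-point OPE is then a factor like any other, and subdivergences need no analysis of their own.
\item[One induction:] The effective action at order $g^{r+1}$ is an integral of the $\vp^4$ insertion at order $g^r$. Thus only a \emph{linear} flow equation has to be estimated. The same induction gives the limit $\Lao\to\infty$, by dominated convergence.
\end{description}

Many ingredients are known. The flow equation method is due to Polchinski \cite{Polchinski} and was developed in \cite{KKS,KK}. Proposition~\ref{prop:L} is M\"uller's \cite{Mueller}. From \cite{HH} we take the triangular description of the coefficients, the functional $H$ below, and the comparison of flow equations for $g$-derivatives. Variational formulas in which the OPE supplies the counterterms go back to Sonoda \cite{Sonoda}; see also \cite{GM}. Norms dual to test functions, and the contraction of Taylor remainders in such norms, are adapted from Brydges and Slade \cite{BS}. Other position space treatments of the flow equation are \cite{KM,Borji}, and \cite{GP} uses the linearized flow to multiply observables of the sine-Gordon model. What is new here is the way these tools are combined. All statements that we need are proved below.

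Section~\ref{sec:FE} contains the definitions and section~\ref{sec:proof} the proof of theorem~\ref{thm:main}. The estimates are derived in appendix~\ref{app}.

\paragraph{Notation and conventions:}
We set the mass to $1$ and fix $\hbar>0$. The composite fields are the monomials $\O_A=\pa^{w_1}\vp\cdots\pa^{w_n}\vp$ with $n\ge0$, each counted once, and $[A]=n+\sum_j|w_j|$.

A \emph{functional} $K$ is a formal power series in $g$ whose coefficients $K_r$ are polynomials in $\vp$. The part of $K_r$ of degree $n$ is given by a symmetric $n$-linear form $K_{r,n}$, which we call a \emph{component}. All statements are meant order by order in $g$. Each component of a Green's function carries a single power of $\hbar$, so the loop expansion is covered as well.

A functional is \emph{local of dimension $\le d$ at $x$} if it is a linear combination of the $\O_A(x)$ with $[A]\le d$. By $\mathcal T$ we denote the smooth functions on $\R^4$ all of whose derivatives are polynomially bounded, and by $M_N$ the set of $N$-tuples of distinct points.

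\section{The flow equation setting}\label{sec:FE}

The definitions are those of \cite{HH}. Until section~\ref{sec:limit} the cutoff $\Lao$ is finite, and we omit it from the notation for functionals.

\subsection{The effective action}

For $0\le\La\le\Lao$ the regularized propagator is
\begin{equation}
C^{\La,\Lao}(p)=\frac{\e^{-(p^2+1)/\La_0^2}-\e^{-(p^2+1)/\La^2}}{p^2+1}.
\end{equation}
Its derivative $\dot C=\pa_\La C^{\La,\Lao}$ does not depend on $\Lao$. Put
\begin{equation}
\Delta K=\Big\langle\frac{\delta}{\delta\vp},\dot C\star\frac{\delta}{\delta\vp}\Big\rangle K,\qquad
\Gamma(K,K')=\Big\langle\frac{\delta K}{\delta\vp},\dot C\star\frac{\delta K'}{\delta\vp}\Big\rangle .
\end{equation}
The effective action $L^\La$ is translation invariant and vanishes at $g=0$. Up to field-independent terms, it solves
\begin{equation}\label{FE}
\pa_\La L=\tfrac\hbar2\Delta L-\tfrac12\Gamma(L,L).
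\end{equation}
Its momentum kernels $\mathcal L_n^\La(p_1,\ldots,p_{n-1})$ satisfy the BPHZ conditions
\begin{equation}\label{BPHZ}
\pa^w\mathcal L^0_n(0)=\frac g{4!}\,\delta_{n,4}\,\delta_{w,0}\quad(n+|w|\le4),\qquad
\pa^w\mathcal L^{\Lao}_n\equiv0\quad(n+|w|>4).
\end{equation}

\subsection{Composite fields and their products}

Insertions are governed by the linear equation
\begin{equation}\label{lin}
\pa_\La K=\Q K+S,\qquad \Q K:=\tfrac\hbar2\Delta K-\Gamma(L,K),
\end{equation}
with a source $S$. This equation is \emph{triangular}: since $L=O(g)$, the component $(\Q K)_{r,n}$ involves only $K_{r,n+2}$ and the $K_{r'}$ with $r'<r$. Inductions therefore ascend in $r$ and, for fixed $r$, descend in $n$. In particular, a solution is determined by $S$ and $K^\Lao$.

Let $F$ be a polynomial in $\vp$ and its derivatives at finitely many points, with power series in $g$ as coefficients. We write $G(F)$ for the solution with $S=0$ and initial value $F$ at $\La=\Lao$. In terms of the Gaussian measure $\mu$ with covariance $\hbar C^{\La,\Lao}$, it is the expansion of
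\[
G^\La(F)=\frac{\mu\star(F\,\e^{-L^\Lao/\hbar})}{\mu\star \e^{-L^\Lao/\hbar}} .
\]
Each component is thus a finite sum of Feynman integrals whose lines are Schwartz functions, and in which every vertex is connected to one of the points of $F$. Consequently $G(F)$ is defined for all $\vp\in\mathcal T$, and it is smooth in the points and in the scaling parameter introduced next. Derivatives and integrals may be exchanged freely at finite $\Lao$. At each order in $g$, the degree in $\vp$ is bounded independently of the cutoffs.

To state the renormalization conditions, fix a point $x$ and rescale the field around it:
\begin{equation}\label{scale}
\vp_t(z)=t\,\vp\big(x+t(z-x)\big).
\end{equation}
This multiplies $\O_A(x)$ by $t^{[A]}$. Hence the Taylor polynomial
\begin{equation}\label{Pi}
\Pi_dK(\vp):=\sum_{j\le d}\frac1{j!}\,\pa_t^jK(\vp_t)\Big|_{t=0}=:\sum_{[B]\le d}(\D^B_xK)\,\O_B(x)
\end{equation}
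is a projection onto the local functionals of dimension $\le d$ at $x$. Up to a combinatorial factor, $\D_x^BK$ is the value of the $n$-linear part of $K$ on the monomials $(z-x)^{w_1},\ldots,(z-x)^{w_n}$, where $\O_B=\pa^{w_1}\vp\cdots\pa^{w_n}\vp$. For $x=0$ these are the derivatives at zero momentum used in \cite{HH}.

We write $\val_xK\ge d$ if $K(\vp_t)=O(t^d)$ for all $\vp$, that is, if $\Pi_{d-1}K=0$. Clearly $\val_x(KK')\ge\val_xK+\val_xK'$.

If $K$ solves \eqref{lin} and $K^\Lao$ is local of dimension $\le d$ at $x$, then
\begin{equation}\label{mixed}
K^\La=\Pi_dK^0+\int_0^\La\Pi_d(\Q K+S)\,\d\La'-\int_\La^\Lao(1-\Pi_d)(\Q K+S)\,\d\La' .
\end{equation}
By triangularity there is exactly one such solution for given $S$ and $\Pi_dK^0$.

\begin{defn}[Composite fields]
The insertion $V_A(x)$ is the solution of \eqref{mixed} with $S=0$, $d=[A]$ and $\Pi_{[A]}V^0_A(x)=\O_A(x)$. Its initial value $\Phi_A(x):=V_A^\Lao(x)$ is the bare field, so that $V_A(x)=G(\Phi_A(x))$. We abbreviate $V(y)=V_\In(y)$.
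\end{defn}

In the notation of \cite{HH}, $V_A(x)$ is $L^{\La,\Lao}(\O_A(x))$, and $G^{\La,\Lao}(\otimes_i\O_{A_i}(x_i))$ is $G(F_{\vec A})$, where
\begin{equation}
F_{\vec A}=\Phi_{A_1}(x_1)\cdots\Phi_{A_N}(x_N).
\end{equation}
Since $\vp_t(\xi+\cdot)=(\vp(t\xi+\cdot))_t$, translation invariance and the renormalization condition give
\begin{equation}\label{shift}
V_A^0(x+\xi)(\vp_t)=t^{[A]}\,u(t,t\xi),\qquad u\text{ smooth},\quad u(0,\xi)=\O_A(x+\xi)(\vp).
\end{equation}
In particular $\val_xV^0_A(y)\ge[A]$ for \emph{all} $x$ and $y$.

Finally, the failure of $G$ to be multiplicative is measured by
\begin{equation}
H(F,F'):=G(FF')-G(F)\,G(F').
\end{equation}
The product rule $\Q(KK')=K\,\Q K'+K'\,\Q K+\hbar\,\Gamma(K,K')$ shows that
\begin{equation}\label{H}
\pa_\La H=\Q H+\hbar\,\Gamma\big(G(F),G(F')\big),\qquad H^\Lao=0 .
\end{equation}

\subsection{OPE coefficients}

We expand a functional $K$ in the basis $V^0_C(x)$, with coefficients defined recursively by
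\begin{equation}\label{E}
\E_x^BK=\D_x^B\Big\{K-\sum_{[C]<[B]}(\E^C_xK)\,V^0_C(x)\Big\}.
\end{equation}
If $K$ depends on $\La$, then $\E_x^B$ acts on its value at $\La=0$. Because $\val_x(V^0_C(x)-\O_C(x))>[C]$, these are the unique coefficients with
\begin{equation}\label{Echar}
\val_x\Big(K-\sum_{[C]\le d}(\E^C_xK)\,V^0_C(x)\Big)>d\qquad\text{for all }d .
\end{equation}
Thus $\E^B_x$ is linear, $\E_x^BV_C(x)=\delta^B_C$, and $\E^B_xK=0$ if $\val_xK>[B]$. Moreover,
\begin{equation}\label{basis}
P=\sum_{[C]\le d}\big(\E^C_xG(P)\big)\,\Phi_C(x)\qquad\text{if $P$ is local of dimension $\le d$ at $x$.}
\end{equation}
Indeed, $G$ applied to the difference of the two sides solves \eqref{mixed} with vanishing data.

The OPE coefficients are defined in \cite{HH} as follows. They are translation invariant, so let $x_N=0$. Denote by $G_D(\otimes_i\O_{A_i}(x_i))$ the solution $K$ of \eqref{lin} with $S=0$ for which $K-\prod_iV_{A_i}(x_i)$ is local of dimension $\le D$ at $0$ when $\La=\Lao$, and has $\val_0>D$ when $\La=0$. Extend $G_D$ linearly. Let $\T^j$ be the term of degree $j$ in the Taylor expansion around $\vec x=0$.

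\begin{defn}[OPE coefficients]\label{def:OPE}
With $\nu=[B]-\sum_i[A_i]$,
\[
\C^B_{\vec A}(\vec x)=\D_0^B\,G^0_{[B]-1}\Big(\big(1-\textstyle\sum_{j<\nu}\T^j\big)\otimes_i\O_{A_i}(x_i)\Big).
\]
\end{defn}

We use this definition only once, to put it in a simpler form.

\begin{lemma}\label{lem:OPE}
$\C^B_{\vec A}(\vec x)=\E^B_{x_N}G(F_{\vec A})$.
\end{lemma}

\begin{proof}
Let $x_N=0$. The derivative $\pa^v_\xi V_A(\xi)|_{\xi=0}$ solves \eqref{lin} with $S=0$ and is initially local of dimension $\le[A]+|v|$. By \eqref{shift}, its projection $\Pi_{[A]+|v|}$ at $\La=0$ is $\pa^v\O_A(0)$. It is therefore the insertion of $\pa^v\O_A(0)$.

Now put $D=[B]-1$, let $W$ be the functional $G_D(\cdots)$ in definition~\ref{def:OPE}, and let
\[
U=\Big(1-\sum_{j<\nu}\T^j\Big)\prod_iV_{A_i}(x_i).
\]
By the previous paragraph and the definition of $G_D$, the difference $W-U$ is initially local of dimension $\le D$, and $\val_0(W^0-U^0)>D$. Also $U^\Lao-F_{\vec A}$ is local of dimension $\le\sum_i[A_i]+\nu-1=D$. By \eqref{shift}, the product $\prod_iV^0_{A_i}(x_i)$ evaluated on $\vp_t$ is $t^{\sum_i[A_i]}$ times a smooth function of $(t,t\vec x)$. Its Taylor remainder is therefore $O(t^{[B]})$, that is, $\val_0U^0>D$.

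Hence $W^\Lao-F_{\vec A}$ is local of dimension $\le D$, and $\val_0W^0>D$. The first fact and \eqref{basis} give $W=G(F_{\vec A})-\sum_{[C]\le D}c_CV_C(0)$ for some coefficients $c_C$. The second forces $c_C=\E_0^CG(F_{\vec A})$. So $\D_0^BW^0=\E_0^BG(F_{\vec A})$ by \eqref{E}.
\end{proof}

\section{Proof of the deformation formula}\label{sec:proof}

\subsection{Coupling derivative of Green's functions}

\begin{prop}[M\"uller \cite{Mueller}]\label{prop:L}
With field-independent terms omitted, $\pa_gL=\frac1{4!}\int\d^4y\,V(y)$.
\end{prop}

\begin{proof}
Both sides solve $\pa_\La K=\Q K$ in degrees $n\ge1$. The momentum kernels of $\int\d^4y\,V(y)$ are those of $V(0)$, restricted to $p_1+\dots+p_n=0$. At $\La=\Lao$ they are polynomials of degree $\le4-n$. At $\La=0$ their Taylor coefficients with $n+|w|\le4$ are those of $\vp^4$. So both sides satisfy the $g$-derivative of \eqref{BPHZ}.

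Suppose that the difference is not zero, and take its first nonzero component in the order of induction. By triangularity it is independent of $\La$. Its kernel is then a polynomial of degree $\le 4-n$ with vanishing coefficients, a contradiction.
\end{proof}

From now on we write $H_y(F)=H(\Phi_\In(y),F)$.

\begin{prop}\label{prop:G}
For every $F$,
\begin{equation}\label{action}
\hbar\,\pa_gG(F)=\hbar\,G(\pa_gF)-\frac1{4!}\int\d^4y\,H_y(F).
\end{equation}
\end{prop}

\begin{proof}
Every graph of $H_y(F)$ connects $y$ to a point of $F$, so the integrand decays rapidly. Both sides equal $\hbar\,\pa_gF$ at $\La=\Lao$. Differentiating \eqref{lin} in $g$ shows that the left side solves \eqref{lin} with source $-\hbar\,\Gamma(\pa_gL,G(F))$. By \eqref{H}, the right side solves it with source $-\frac\hbar{4!}\int\d^4y\,\Gamma(V(y),G(F))$. The two sources agree by proposition~\ref{prop:L}.
\end{proof}

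\subsection{Coupling derivative of OPE coefficients}

\begin{proof}[Proof of theorem \ref{thm:main}(i)]
We first differentiate a single bare field. Since $\val_x(V^0(y)V^0_A(x))\ge[A]+4$, lemma~\ref{lem:OPE} gives
\begin{equation}\label{lowC}
\E^C_xH_y(\Phi_A(x))=\C^C_{\In A}(y,x)\qquad\text{for }[C]\le[A].
\end{equation}
The renormalization condition does not depend on $g$, so
\begin{equation}\label{valdg}
\val_x\pa_gV^0_A(x)>[A].
\end{equation}
Take $F=\Phi_A(x)$ in \eqref{action} and apply $\E^C_x$ with $[C]\le[A]$. The left side vanishes by \eqref{valdg}. As $\pa_g\Phi_A(x)$ is local of dimension $\le[A]$, equations \eqref{basis} and \eqref{lowC} yield
\begin{equation}\label{dPhi}
\hbar\,\pa_g\Phi_A(x)=\frac1{4!}\sum_{[C]\le[A]}\Phi_C(x)\int\d^4y\,\C^C_{\In A}(y,x).
\end{equation}

Now let $x=x_N$, $F=F_{\vec A}$ and $\E^B=\E^B_{x}$. Differentiate \eqref{Echar} in $g$, with $K=G^0(F)$ and $d=[B]$, and apply $\E^B$. This gives
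\[
\pa_g\C^B_{\vec A}=\E^B\pa_gG(F)-\sum_{[C]<[B]}\C^C_{\vec A}\;\E^B\pa_gV_C(x),
\]
where the terms with $[C]=[B]$ have dropped out by \eqref{valdg}. We insert \eqref{action} for $F$ and for each $\Phi_C(x)$. For $[C]<[B]$ we have $\E^BG(\pa_g\Phi_C(x))=0$, since \eqref{dPhi} expresses $\pa_g\Phi_C$ through fields of dimension less than $[B]$. Thus
\begin{equation}\label{almost}
\hbar\,\pa_g\C^B_{\vec A}=\hbar\,\E^BG(\pa_gF)-\frac1{4!}\int\d^4y\,I(y),
\end{equation}
where
\begin{equation}\label{I}
I(y)=\E^BH_y(F)-\sum_{[C]<[B]}\C^C_{\vec A}\;\E^BH_y(\Phi_C(x)).
\end{equation}
By the Leibniz rule and \eqref{dPhi}, the first term of \eqref{almost} is
\[
\frac1{4!}\int\d^4y\sum_{i=1}^N\sum_{[C]\le[A_i]}\C^C_{\In A_i}(y,x_i)\,\C^B_{\vec A(i\to C)}(\vec x).
\]
In \eqref{I} we write out the definition of $H_y$. The factorized terms add up to $-\E^B$ of
\[
V^0(y)\cdot\Big(G^0(F)-\sum_{[C]<[B]}\C^C_{\vec A}\,V^0_C(x)\Big).
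\]
This product has $\val_x\ge4+[B]$ by \eqref{Echar}, so it does not contribute. What remains is
\begin{equation}\label{I2}
I(y)=\C^B_{\In\vec A}(y,\vec x)-\sum_{[C]<[B]}\C^C_{\vec A}(\vec x)\,\C^B_{\In C}(y,x_N),
\end{equation}
and \eqref{almost} becomes \eqref{main}.
\end{proof}

\begin{rem}
For $\O_A=\O_C=\vp^2$ and $g=0$, Wick's theorem gives $\C^C_{\In A}(y,x)=12\hbar^2\,C^{0,\Lao}(y-x)^2$. The corresponding coefficient in \eqref{dPhi} is the familiar one-loop counterterm of $\vp^2$. It diverges as $\Lao\to\infty$, which is why the terms of $J$ must be estimated together.
\end{rem}

\subsection{Removal of the cutoff}\label{sec:limit}

The remainder of the two-point OPE is represented by the bare polynomial
\begin{equation}\label{Rdef}
R_A(y,x)=\Phi_\In(y)\,\Phi_A(x)-\sum_{[C]\le[A]}\C^C_{\In A}(y,x)\,\Phi_C(x).
\end{equation}
The following bounds are proved in appendix~\ref{app}.

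\begin{prop}\label{prop:bounds}
Let $\vec x$ range over a compact subset of $M_N$, and choose $0<\rho_0\le1$ such that $|x_i-x_j|\ge2\rho_0$ on it for $i\ne j$. Let $\rho=\min_i|y-x_i|$, $q>0$ and $0<\eta\le1$. At each order in $g$, and uniformly in $\Lao$, $\vec x$ and $y$:
\begin{enumerate}
\item[(a)] $\C^B_{\vec A}(\vec x)$ is bounded, and it converges as $\Lao\to\infty$ for each $\vec x$.
\item[(b)] $|\E^B_{x_N}H_y(F_{\vec A})|\le c\,\rho^{-q}$ for $\rho\ge\rho_0$.
\item[(c)] $\big|\E^B_{x_N}G\big(R_{A_i}(y,x_i)\prod_{j\ne i}\Phi_{A_j}(x_j)\big)\big|\le c\,|y-x_i|^{-3-\eta}$ for $0<|y-x_i|\le\rho_0$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of theorem \ref{thm:main}(ii)]
Let $\rho\ge\rho_0$. By \eqref{lowC}, \eqref{I} and \eqref{I2}, $J(y)$ is a finite sum of terms of type (b), with factors that are bounded by (a). So $|J(y)|\le c\rho^{-q}$ for every $q$.

Next let $0<|y-x_i|\le\rho_0$, so that $\rho=|y-x_i|$. The first term of \eqref{J}, together with the $i$-th term of the first sum, is exactly the quantity in (c). The terms with $j\ne i$ are bounded by (a), and so is the last sum if $i\ne N$. If $i=N$, we note that
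\[
\C^B_{\In C}(y,x_N)=\E^B_{x_N}G(R_C(y,x_N))\qquad\text{for }[C]<[B],
\]
because $\E^B_{x_N}$ annihilates the subtractions in \eqref{Rdef}. This is the case $N=1$ of (c). Hence $|J(y)|\le c\rho^{-3-\eta}$, which completes the proof of \eqref{Jbound}.

By (a), the left side of \eqref{main} converges as $\Lao\to\infty$, and so does $J(y)$ for $y\notin\{x_1,\ldots,x_N\}$. The bound \eqref{Jbound} is integrable over $\R^4$. Dominated convergence finishes the proof.
\end{proof}

\section{Conclusions}

The deformation formula is the $g$-derivative of a triangular change of basis, and its finiteness follows from power counting for one linear equation. We have not tracked the dependence of the constants on the dimensions of the fields, so the method in this form says nothing about the convergence of the OPE itself. The mass is used in \eqref{psibound} below, where it controls the flow near $\La=0$. A massless theory needs other renormalization conditions and an infrared analysis, as in \cite{FH}.

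\appendix

\section{Bounds on Green's functions with insertions}\label{app}

\subsection{Norms and two elementary estimates}

Put $\la=1+\La$. For a finite nonempty set $X\subset\R^4$, integers $s,k\ge0$ and $f\in\mathcal T$, define
\begin{equation}
w_X(z)=1+\la\dist(z,X),\qquad
\|f\|^{s,k}_{\la,X}=\max_{|\alpha|\le s}\ \sup_z\ \frac{|\pa^\alpha f(z)|}{\la^{1+|\alpha|}\,w_X(z)^k}.
\end{equation}
For given $f$ and $s$, this norm is finite once $k$ is large. It decreases when $k$ or $\la$ increases, and it increases when $s$ or $X$ increases. We write $x$ for the set $\{x\}$.

\begin{defn}
Let the functional $K$ depend on $\La$, on $\Lao$ and on some points, including those of $X$. Let $b>0$ be a function of $\la$ and the points. We write $K\prec_Xb$ if each component has the following two properties.
\begin{enumerate}
\item There is an $s$ such that, for all $k$ and all $\epsilon>0$,
\[
|K_{r,n}(f_1,\ldots,f_n)|\le c\,b\,\la^\epsilon\prod_{j=1}^n\|f_j\|^{s,k}_{\la,X},
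\]
with $c$ independent of the $f_j\in\mathcal T$, the cutoffs and the points.
\item $K_{r,n}(f_1,\ldots,f_n)$ converges as $\Lao\to\infty$, with all other data fixed.
\end{enumerate}
We use the same notation for individual components.
\end{defn}

Clearly $\O_A(x)\prec_x\la^{[A]}$. If $K\prec_Xb$ and $K'\prec_{X'}b'$, then $K\prec_{X\cup X'}b$ and $KK'\prec_{X\cup X'}bb'$.

Every integral below is estimated by an integrable majorant that is independent of $\Lao$. Property 2 therefore passes from the integrand to the integral by dominated convergence, and it suffices to display the bounds.

\begin{lemma}\label{lem:contr}
Let $K\prec_Xb$ and $K'\prec_{X'}b'$, and put $\rho=\dist(X,X')$. Then for all $q\ge0$
\[
\Delta K\prec_X b\,\la^{-1},\qquad\Gamma(K,K')\prec_{X\cup X'}bb'\,\la^{-1}(1+\la\rho)^{-q}.
\]
If $X'=\{y\}$, then $X\cup X'$ may be replaced by $X$. For a given component of the result, the hypotheses are needed only for the components that enter it.
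\end{lemma}

\begin{proof}
In position space $\dot C(z)=-\frac{\La}{8\pi^2}\e^{-1/\La^2}\e^{-\La^2|z|^2/4}$. A Gaussian integration gives
\[
\dot C(z-z')=-\la^3\int\d^4u\,\psi_u(z)\,\psi_u(z'),\qquad
\psi_u(z)=\Big(\frac{\La^5\,\e^{-1/\La^2}}{8\pi^4\la^3}\Big)^{1/2}\e^{-\La^2|z-u|^2/2}.
\]
With $\pa_\psi$ the derivative of a functional in the direction $\psi$, this means
\[
\Delta K=-\la^3\int\d^4u\,\pa_{\psi_u}^2K,\qquad
\Gamma(K,K')=-\la^3\int\d^4u\,\pa_{\psi_u}K\;\pa_{\psi_u}K'.
\]
The factor $\e^{-1/\La^2}$ absorbs any power of $\la/\La$. Hence, for all $\alpha$ and $k'$,
\begin{equation}\label{psibound}
|\pa^\alpha\psi_u(z)|\le c\,\la^{1+|\alpha|}(1+\la|z-u|)^{-k'}.
\end{equation}
Since $w_X(u)\le w_X(z)(1+\la|z-u|)$, it follows that $\|\psi_u\|^{s,k'}_{\la,X}\le c\,w_X(u)^{-k'}$.

Given $k$, apply the hypotheses with an exponent $k'\ge\max(k,q+5)$. Each argument $f_j$ contributes at most $\|f_j\|^{s,k}_{\la,X\cup X'}$. From $w_X(u)w_{X'}(u)\ge1+\la\rho$ and $\int w_X^{-5}\,\d^4u\le c\la^{-4}$, the two arguments $\psi_u$ contribute at most
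\[
c\,\la^3\int\d^4u\;w_X(u)^{-k'}w_{X'}(u)^{-k'}\le c\,\la^{-1}(1+\la\rho)^{-q}.
\]
This proves the bound on $\Gamma$. The same computation with $X'=X$ bounds $\Delta K$.

If $X'=\{y\}$, then $w_X\le(1+\la\rho)\,w_{X\cup X'}$. Replacing $X\cup X'$ by $X$ in an $n$-linear component thus costs a factor $(1+\la\rho)^{kn}$. We absorb it by increasing $q$, which does not affect $s$.
\end{proof}

\begin{lemma}\label{lem:scale}
Let $d\ge0$, and let $T$ be a component of a functional at finite cutoff, with
\[
|T(f_1,\ldots,f_n)|\le\prod_j\|f_j\|^{s,k+d+1}_{\la',x}\qquad\text{for all }f_j\in\mathcal T.
\]
Put $\tau=\la/\la'$ and $m_f=\prod_j\|f_j\|^{s+d+1,k}_{\la,x}$. Then, with $c$ depending only on $n,d,s,k$,
\begin{align*}
|\Pi_dT(f_1,\ldots,f_n)|&\le c\,\tau^d\,m_f&&\text{if }\tau\ge1,\\
|(1-\Pi_d)T(f_1,\ldots,f_n)|&\le c\,\tau^{d+1}m_f&&\text{if }\tau\le1.
\end{align*}
\end{lemma}

\begin{proof}
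Take $x=0$. In the notation \eqref{scale}, let $h_j=(f_j)_{1/\tau}$. Then $f_j=(h_j)_\tau$, and the norms of $h_j$ at scale $\la'$ equal those of $f_j$ at scale $\la$.

For $0\le t\le1$, the derivative $\pa_t^l\pa_z^\alpha h_t(z)$ is a combination, with bounded coefficients, of the terms $z^\beta(\pa^{\alpha+\beta}h)(tz)$ with $|\beta|\le l$. Hence
\[
\|\pa_t^lh_t\|^{s,k+d+1}_{\la',0}\le c\,\|h\|^{s+d+1,k}_{\la',0}\qquad(l\le d+1).
\]
So the function $\kappa(t)=T((h_1)_t,\ldots,(h_n)_t)$ and its first $d+1$ derivatives are bounded by $c\,m_f$ on $[0,1]$. Now
\[
T(f_1,\ldots,f_n)=\kappa(\tau),\qquad \Pi_dT(f_1,\ldots,f_n)=\sum_{l\le d}\frac{\tau^l}{l!}\,\kappa^{(l)}(0).
\]
The first bound is immediate, and the second is Taylor's theorem.
\end{proof}

\subsection{Power counting}

\begin{thm}\label{thm:pc}
Let $K$ solve \eqref{lin} with $S\prec_Xa\la^{\theta-1}$, where $a$ depends only on the points. Assume one of the following.
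\begin{enumerate}
\item[(A)] $\theta<0$ and $K^\Lao=0$.
\item[(B)] $X=\{x\}$ and $d\le\theta<d+1$ for an integer $d\ge0$. The initial value $K^\Lao$ is local of dimension $\le d$ at $x$, and $\Pi_dK^0\prec_xa\la^\theta$.
\end{enumerate}
Then $K\prec_Xa\la^\theta$. In particular, $V_A(x)\prec_x\la^{[A]}$.
\end{thm}

\begin{proof}
The last claim is case (B) with $S=0$, $a=1$ and $\theta=d=[A]$. We use induction on $r$, for all $K$ at once, and descend in $n$ for fixed $r$. When we treat $K_{r,n}$, the bound is therefore known for $K_{r,n+2}$ and for all $K_{r'}$ with $r'<r$. We also know that $V_{r'}(y)\prec_y\la^4$ for $r'<r$.

By proposition~\ref{prop:L},
\[
\Gamma(L,K)_r=\sum_{j=1}^r\frac1{4!\,j}\int\d^4y\;\Gamma\big(K_{r-j},V_{j-1}(y)\big),
\]
and the sum is empty for $r=0$. By lemma~\ref{lem:contr} with $q=5$, each integrand is $\prec_Xa\la^{\theta+3}w_X(y)^{-5}$. The integral over $y$ gives a factor $\la^{-4}$. The same lemma bounds $\Delta K_{r,n+2}$, and so
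\begin{equation}\label{rhs}
(\Q K+S)_{r,n}\prec_Xa\la^{\theta-1}.
\end{equation}
It remains to integrate over $\La'$. Put $\la'=1+\La'$, and let $\epsilon>0$ be small.

In case (A), $K^\La=-\int_\La^\Lao(\Q K+S)\,\d\La'$. The norm of a test function at scale $\la'\ge\la$ is at most its norm at scale $\la$. So \eqref{rhs} gives the factor $a\int_\la^\infty\la'^{\,\theta-1+\epsilon}\,\d\la'\le c\,a\la^{\theta+\epsilon}$.

In case (B) we use \eqref{mixed}, whose first term is bounded by assumption. By \eqref{rhs} and lemma~\ref{lem:scale}, the two integrals give the factor
\[
a\int_1^\la\Big(\frac\la{\la'}\Big)^d\la'^{\,\theta-1+\epsilon}\,\d\la'
+a\int_\la^\infty\Big(\frac\la{\la'}\Big)^{d+1}\la'^{\,\theta-1+\epsilon}\,\d\la'
\le c\,a\la^{\theta+\epsilon},
\]
since $d<\theta+\epsilon<d+1$. The integrands converge as $\Lao\to\infty$, because $\Pi_d$ only evaluates a component on finitely many monomials. This closes the induction.
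\end{proof}

\subsection{Products and the OPE remainder}

\begin{cor}\label{cor:prod}
Let $G(F)\prec_Xa\la^p$ and $G(F')\prec_{X'}a'\la^{p'}$ with $p,p'\ge0$, and let $\rho=\dist(X,X')>0$. Then for every $q>p+p'$
\[
H(F,F')\prec_{X\cup X'}aa'\rho^{-q}\la^{p+p'-q}.
\]
If $X'=\{y\}$, then $X\cup X'$ may be replaced by $X$ here. If $\rho$ is bounded away from zero, then $G(FF')\prec_{X\cup X'}aa'\la^{p+p'}$.
\end{cor}

\begin{proof}
By lemma~\ref{lem:contr}, the source in \eqref{H} is bounded by $aa'\la^{p+p'-1}(\la\rho)^{-q}$, relative to the stated set. Apply case (A) of theorem~\ref{thm:pc}. For the last claim, add $G(F)G(F')$.
\end{proof}

\begin{proof}[Proof of proposition \ref{prop:bounds}]
Suppose that $K\prec_Xa\la^p$ and that $X$ stays within a bounded distance of $x$. The monomials $(z-x)^w$ then have bounded norm $\|\cdot\|^{s,k}_{1,X}$ for $k\ge|w|$. So $\D^B_xK^0$ is $O(a)$ and converges as $\Lao\to\infty$. This applies in particular to $K=V_C(x)$. By the recursion \eqref{E}, the coefficient $\E^B_xK$ is therefore also $O(a)$ and converges. It thus suffices to bound the three functionals in the proposition. Let $X=\{x_1,\ldots,x_N\}$.

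(a) Theorem~\ref{thm:pc} and repeated use of corollary~\ref{cor:prod} give $G(F_{\vec A})\prec_X\la^{p}$ with $p=\sum_i[A_i]$. Now use lemma~\ref{lem:OPE}.

(b) Corollary~\ref{cor:prod} with $X'=\{y\}$ gives $H_y(F_{\vec A})\prec_X\rho^{-q}\la^{p+4-q}$ for all large $q$. Smaller values of $q$ follow because $\rho\ge\rho_0$.

(c) Write $A=A_i$ and $x=x_i$, so that $\rho=|y-x|\le1$. Consider
\[
K=G(R_A(y,x))-V(y)V_A(x)=H_y(\Phi_A(x))-\sum_{[C]\le[A]}\C^C_{\In A}(y,x)\,V_C(x).
\]
The initial value of $K$ is local of dimension $\le[A]$ at $x$. By \eqref{lowC} and \eqref{Echar}, $\Pi_{[A]}K^0=0$. By \eqref{H} and lemma~\ref{lem:contr}, $K$ solves \eqref{lin} with source
\[
\hbar\,\Gamma\big(V_A(x),V(y)\big)\prec_x\la^{[A]+3}(\la\rho)^{-3-\eta}=\rho^{-3-\eta}\la^{[A]-\eta}.
\]
Case (B) of theorem~\ref{thm:pc} applies, with $d=[A]$ and $\theta=[A]+1-\eta$. It gives $K\prec_x\rho^{-3-\eta}\la^{[A]+1-\eta}$. Adding $V(y)V_A(x)$, we obtain
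\[
G(R_A(y,x))\prec_{\{x,y\}}\rho^{-3-\eta}\la^{[A]+4}.
\]
The other points $x_j$ are at distance at least $\rho_0$ from $x$, from $y$ and from each other. Multiplying by the $\Phi_{A_j}(x_j)$ one at a time, corollary~\ref{cor:prod} yields
\[
G\Big(R_A(y,x)\prod_{j\ne i}\Phi_{A_j}(x_j)\Big)\prec_{X\cup\{y\}}\rho^{-3-\eta}\la^{p+4},
\]
which proves (c).
\end{proof}

\end{document}
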